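\documentclass[reprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\VR}{V_\mathrm{R}}
\newcommand{\Dfs}{\Delta_\mathrm{fs}}
\newcommand{\Dhf}{\Delta_\mathrm{hf}}
\newcommand{\GRb}{\Gamma_\mathrm{Rb}}
\newcommand{\Omw}{\Omega_\mathrm{mw}}
\newcommand{\muB}{\mu_\mathrm{B}}
\newcommand{\ws}{\omega_\mathrm{s}}
\newcommand{\um}{\,\mu\mathrm{m}}
\newcommand{\us}{\,\mu\mathrm{s}}

\begin{document}

\title{Stroboscopic state-dependent disordered potential without chromatic decorrelation for Anderson localization of ultracold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Energy-resolved studies of Anderson localization need two atomic states that respond equally to magnetic fields, while only one of them feels the disorder. The best existing method subtracts two near-resonant speckles, and must trade photon scattering against the decorrelation of the two patterns. We propose a method that avoids this trade-off. One speckle, tuned between the $D$ lines, is flashed in step with microwave pulses that exchange a spin-polarized level and a level of zero mean electron spin. The two resulting Floquet states have the same magnetic moment, but the light shifts only one of them. For $^{87}$Rb and a disorder amplitude of $h\times416$~Hz, we calculate photon-scattering lifetimes of 88~s in the sensitive state and 125~s in the insensitive state. The residual disorder is below $2\times10^{-4}$ of the disorder amplitude, including the errors of finite pulses in the levitation gradient. The lifetime available for transport exceeds the best reported with a bichromatic speckle by more than an order of magnitude, and the residual disorder is a hundred times smaller.
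\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ultracold atoms in a laser speckle give direct access to Anderson localization of matter waves~\cite{billy}. In three dimensions, localized and diffusive states are separated by a mobility edge. The first experiments~\cite{kondov,jendr,semeghini} could locate it only indirectly, because the atoms were spread over a broad range of energies.

A remedy is to start from a Bose-Einstein condensate in a state $\ket1$ that does not feel the disorder, and to drive a weak transition to a state $\ket2$ that does~\cite{volchkov}. A drive of duration $t_\mathrm{rf}$ selects an energy window of width $\sim h/t_\mathrm{rf}$. The method has three requirements. The residual disorder $\sigma_{V_1}$ in $\ket1$ must be much smaller than the disorder amplitude $\VR$ in $\ket2$. The photon-scattering rates $\Gamma_1$ and $\Gamma_2$ must be low, since they limit $t_\mathrm{rf}$ and the observation time. Finally, the two states must have the same nonzero magnetic moment, so that one gradient levitates both and field noise does not broaden the transition.

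Lecoutre \textit{et al.}~\cite{lecoutre} met these requirements with two speckles whose frequencies differ by about 100~GHz. For $\VR/h=416$~Hz they calculated $\Gamma_2^{-1}=1.66$~s, which they confirmed experimentally, together with $\Gamma_1^{-1}=73$~ms and $\sigma_{V_1}/h=11.4$~Hz. They traced the residual disorder to the wavelength dependence of diffraction. Yu \textit{et al.}~\cite{yu} then exchanged the roles of the two hyperfine levels and ramped off one laser after the transfer. They measured a lifetime of 5.0(5)~s at the same $\VR$ and, with $t_\mathrm{rf}=40$~ms, observed the Anderson transition directly (see also Ref.~\cite{banon}). To our knowledge this is the state of the art. Resolving the critical region calls for longer times and narrower energy windows.

The vector light shift at the tune-out wavelength between the $D_1$ and $D_2$ lines~\cite{leblanc,leonard,schmidt} causes far less scattering, and vector shifts are widely used in spin-dependent lattices~\cite{mandel}. This option was set aside in Ref.~\cite{lecoutre} for a good reason. Such light acts as a fictitious magnetic field, so it shifts equally any two stationary states with equal magnetic moments.

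We show that the obstruction disappears if $\ket1$ and $\ket2$ are Floquet states. A static field then couples to the time average of the spin, whereas a flashed speckle couples to the spin at the time of the flashes. We make the average the same for both states, and the spin at the flashes zero for $\ket1$. Only one optical pattern is present, so no chromatic decorrelation arises.

Separating a modulated signal from static fields with spin flips is the principle of the quantum lock-in amplifier~\cite{kotler}. The closest earlier work we know is that of Shibata \textit{et al.}~\cite{shibata}, who used it to measure a vector light shift in a condensate. We also borrow standard pulse sequences from magnetic resonance~\cite{maudsley,ryan,souza,genov}. What is new is the use of these tools to build a state-selective potential for levitated atoms, the choice of a level that the speckle does not shift despite its nonuniform polarization, and the bounds on the resulting errors. The work is entirely theoretical.

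Section~\ref{sec:static} recalls the bichromatic method and shows how far it could be improved with more colors. Section~\ref{sec:strobo} presents the stroboscopic scheme, its residual disorder and its scattering rates. Section~\ref{sec:check} treats finite pulses, the transfer, and the technical requirements. The calculations are collected in two appendices.

\section{State-dependent disordered potential based on near-resonant speckles}
\label{sec:static}

\subsection{Bichromatic speckle potential}

We adopt the parameters of Ref.~\cite{lecoutre} throughout. The atoms are $^{87}$Rb and $\VR/h=416$~Hz. The speckle has numerical aperture $\mathrm{NA}=0.55$ and grain sizes $\sigma_\perp=0.5\um$ and $\sigma_\parallel=2.05\um$. The cloud extends up to $45\um$ from its center. The linewidth and the hyperfine and fine splittings are $\GRb/2\pi=6.07$~MHz, $\Dhf/2\pi=6.835$~GHz and $\Dfs/2\pi=7.123$~THz~\cite{steck}. An overbar denotes the average over diffusers.

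In the bichromatic method, two lasers cross the same diffuser and produce opposite mean light shifts in $\ket1$. Their patterns are not identical. At a distance $r$ from the axis, the normalized covariance of two patterns whose frequencies differ by $\delta\omega$ is~\cite{lecoutre}
\begin{equation}
c_{2\lambda}=\exp\!\left[-\left(\frac{\delta\omega}{\omega_0}\,\frac{r}{\sigma_\perp}\right)^{2}\right].
\label{eq:c2}
\end{equation}
Here $\omega_0$ is the optical frequency, the illumination is Gaussian, and a factor very close to one, due to the roughness of the diffuser, is omitted.

\subsection{Limits for any number of colors}

As a benchmark, consider any number of colors in the same spatial mode, close to one optical line that we model by a single excited level. Color $j$ has detuning $\delta_j$ for $\ket1$ and $\delta_j'=\delta_j\pm\Dhf$ for $\ket2$. It produces mean shifts $K_j/\delta_j$ and $K_j/\delta'_j$, where $K_j>0$ is proportional to its intensity. Thus
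\begin{align}
\sum_j\frac{K_j}{\delta_j}&=0, & \Gamma_1&=\frac{\GRb}{\hbar}\sum_j\frac{K_j}{\delta_j^2},\nonumber\\
\sum_j\frac{K_j}{\delta'_j}&=\VR, & \Gamma_2&=\frac{\GRb}{\hbar}\sum_j\frac{K_j}{\delta_j'^2}.
\end{align}
Subtracting the two conditions on the left gives $\VR=\mp\Dhf\sum_jK_j/(\delta_j\delta'_j)$. By the Cauchy-Schwarz inequality,
\begin{equation}
\Gamma_1\Gamma_2\ge\left(\frac{\GRb\VR}{\hbar\Dhf}\right)^2=5.4\ \mathrm{s}^{-2}.
\label{eq:bench1}
\end{equation}
The value in Ref.~\cite{lecoutre} is $8.3\ \mathrm{s}^{-2}$.

The variance in $\ket1$ is $\sum_{j,l}K_jK_l\,c_{2\lambda}/(\delta_j\delta_l)$, with $\delta\omega=\delta_j-\delta_l$. For well-correlated patterns we expand Eq.~\eqref{eq:c2} to second order in $\delta\omega$ and obtain
\begin{equation}
\sigma_{V_1}=\frac{\sqrt2\,r}{\omega_0\sigma_\perp}\sum_jK_j
\ \ge\ \frac{\sqrt2\,r}{\omega_0\sigma_\perp}\,\frac{\GRb\VR^2}{\hbar\Gamma_2},
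\label{eq:bench2}
\end{equation}
where we used $\VR^2\le(\sum_jK_j)(\sum_jK_j/\delta_j'^2)$. Every color adds to the residual disorder. At $r=45\um$ the bound reads $\sigma_{V_1}/\VR\ge(5\times10^{-3}\,\mathrm{s}^{-1})/\Gamma_2$, and Ref.~\cite{lecoutre} lies about a factor of three above it.

These bounds hold while the cancellation is maintained. Ramping off the compensation laser afterwards~\cite{yu} leaves the scattering due to the principal laser, whose detuning is what causes the residual disorder. Little can therefore be gained by retuning the lasers or adding colors.

\section{State-dependent disordered potential based on a stroboscopic speckle}
\label{sec:strobo}

\subsection{Stroboscopic speckle scheme}

A circularly polarized speckle propagates along a horizontal bias field $B_0\mathbf e_x$, and $z$ is the vertical. The laser is set to the tune-out wavelength near 790~nm. Let $\Omega_q(\rr)$, $q=0,\pm$, be the Rabi frequencies of its $\pi$ and $\sigma^\pm$ components for the orbital transition $5S\to5P$, at the time-averaged intensity. Consider a ground level $\ket\ell$ whose mean electron spin along the field is $s_\ell$. To leading order it is shifted by (Appendix~\ref{app:light})
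\begin{equation}
V_\ell(\rr)=-\frac{3\hbar s_\ell}{4\Dfs}\left(|\Omega_+(\rr)|^2-|\Omega_-(\rr)|^2\right).
\label{eq:shift}
\end{equation}
We choose two levels, labeled by their low-field quantum numbers,
\begin{equation}
\ket a=\ket{F{=}1,m_F{=}{-}1},\quad \ket b=\ket{F{=}2,m_F{=}{-}2},
\end{equation}
and work near $B^*=1219$~G, where the Breit-Rabi formula gives $s_a=0$. Level $\ket b$ has $s_b=-1/2$ at any field. Hence $\ket a$ is unshifted whatever the local intensity and polarization. Level $\ket b$ feels a repulsive speckle of mean $\VR$. The $\sigma^-$ term in Eq.~\eqref{eq:shift} is less than 1\% of this mean.

Up to a nuclear contribution, the magnetic moments of the two levels are $0$ and $\muB$. To equalize them, we exchange $\ket a$ and $\ket b$ twice per period $\tau$ with microwave pulses at 4.67~GHz, which we call swaps. The light is on only in every other interval (Table~\ref{tab:seq}). State $\ket1$ is the one that occupies $\ket a$ during the flashes, and state $\ket2$ is the one that occupies $\ket b$. We take $\tau=40\us$ and flashes a few microseconds long, and write $\ws=2\pi/\tau$.

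\begin{table}[t]
\caption{One period of the sequence. The last two columns give the level occupied by each Floquet state.}
\label{tab:seq}
\begin{ruledtabular}
\begin{tabular}{llcc}
Time & Operation & $\ket1$ & $\ket2$\\
\colrule
$0$ & speckle flash & $a$ & $b$\\
$\tau/4$ & swap, phase $0$ & $a\to b$ & $b\to a$\\
$\tau/2$ & weak transfer pulse & $b$ & $a$\\
$3\tau/4$ & swap, phase $\pi/2$ & $b\to a$ & $a\to b$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Equal magnetic response of the two states}
\label{sec:equal}

We apply the vertical gradient that levitates the mean of the two moments, $G\simeq2mg/\muB\simeq30.6$~G/cm. This is the gradient already used in Ref.~\cite{yu}. In the frame rotating at the microwave frequency, the Hamiltonian of one atom is
\begin{align}
H={}&\frac{\mathbf p^2}{2m}+U(\rr)+fz\,\sigma_z+H_\mathrm{mw}(t)\nonumber\\
&+w(t)\big[V_a(\rr)\ket a\bra a+V_b(\rr)\ket b\bra b\big].
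\label{eq:H}
\end{align}
Here $\sigma_z=\ket a\bra a-\ket b\bra b$ and $f\simeq mg$. The envelope $w(t)$ of the flashes has unit mean. The smooth potential $U$ is common to both levels and contains the trap. Differential curvatures of the Zeeman energy, a few hertz over the cloud, are neglected compared with $fz$.

For perfect instantaneous swaps, states $\ket1$ and $\ket2$ decouple. They feel opposite square-wave forces of zero mean, which are removed exactly by a change of frame (Appendix~\ref{app:ideal}). What remains is
\begin{align}
H_1(t)&=\frac{\mathbf p^2}{2m}+[U+w(t)V_a](\rr-\xi(t)\mathbf e_z),\nonumber\\
H_2(t)&=\frac{\mathbf p^2}{2m}+[U+w(t)V_b](\rr+\xi(t)\mathbf e_z).
\label{eq:ideal}
\end{align}
The micromotion $\xi(t)$ has amplitude $g\tau^2/32=0.5$~nm, a thousandth of a speckle grain. A static field offset gives both states the same phase over each period, because each spends half of the time in each level. Both states are therefore levitated, and their energy difference is insensitive to slow field changes.

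The flash frequency of 25~kHz is far above the frequencies of the motion, so state $\ket2$ feels the average potential $V_b$. The leading correction is a ponderomotive term whose mean is below $h\times0.9$~Hz.

\subsection{Residual disorder in the insensitive state}
\label{sec:residual}

Three effects leave some disorder in $\ket1$.

First, the Zeeman and hyperfine structure of $5P$ gives $\ket a$ a small shift for each of the three polarizations. Appendix~\ref{app:tensor} shows that the $\sigma^+$ and $\pi$ shifts can be canceled together, by adjusting the laser frequency and moving $B_0$ by at most 4~G. Only the weak $\sigma^-$ component then acts, and only through the hyperfine interaction of $5P$. It contributes less than $7\times10^{-6}\,\VR$.

Second, the gradient makes $s_a$ depend on height. This adds a fraction $G|z|/(\sqrt3B^*)$ of $V_b$, which is $6.5\times10^{-5}$ at $|z|=45\um$.

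Third, a real swap fails with some probability $\eta$. We show in Sec.~\ref{sec:pulses} that the resulting admixture of $\ket b$ does not grow from pulse to pulse. It adds at most $\eta V_b$, with $\eta<10^{-4}$ for $|z|\le45\um$.

The standard deviation of a sum is at most the sum of the standard deviations, and that of $V_b$ is below $1.02\,\VR$ (Appendix~\ref{app:pol}). Therefore
\begin{equation}
\frac{\sigma_{V_1}}{\VR}\le7\times10^{-6}+1.02\left(\frac{G|z|}{\sqrt3B^*}+\eta\right)<2\times10^{-4}.
\label{eq:residual}
\end{equation}
This is our first main result. It is more than a hundred times below the bichromatic value at the same distance. It needs no balance of laser powers or matching of modes, and it does not grow with the horizontal distance from the axis. An error of 100~MHz on the laser frequency, or of 0.1~G on $B_0$, changes $V_a$ by only about $5\times10^{-5}\,\VR$.

\subsection{Reduction of the photon-scattering rates of both states}

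Define the mean degree of circular polarization at the atoms by
\begin{equation}
\mathcal C=\Big(\overline{|\Omega_+|^2}-\overline{|\Omega_-|^2}\Big)\Big/\sum_q\overline{|\Omega_q|^2}.
\end{equation}
It obeys $\mathcal C\ge\sqrt{1-\mathrm{NA}^2}=0.835$. Shifts and scattering rates are both linear in the intensity, so flashing does not change their ratio. Appendix~\ref{app:lead} gives our second main result,
\begin{equation}
\Gamma_1=\frac{3}{\mathcal C}\,\frac{\GRb\VR}{\hbar\Dfs},\qquad
\Gamma_2=\Big(1+\frac{\mathcal C}{2}\Big)\Gamma_1 .
\label{eq:rates}
\end{equation}
The hyperfine splitting of Eq.~\eqref{eq:bench1} has been replaced by the fine splitting, which is a thousand times larger.

\begin{table}[t]
\caption{Comparison at $\VR/h=416$~Hz. The lifetimes of this work are photon-scattering limits for the least favorable value $\mathcal C=0.835$. The lifetime of Ref.~\cite{yu} is measured and includes all losses. Potentials refer to distances up to $45\um$. The nonrandom potential is $|\varepsilon|+\Phi$ in Eq.~\eqref{eq:Heff}. A dash marks a value that we do not quote.}
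\label{tab:comp}
\begin{ruledtabular}
\begin{tabular}{llll}
Quantity & Ref.~\cite{lecoutre} & Ref.~\cite{yu} & This work\\
\colrule
$\Gamma_1^{-1}$ & 73 ms & -- & 125 s\\
$\Gamma_2^{-1}$ & 1.66 s & 5.0(5) s & 88 s\\
$\sigma_{V_1}/h$ & 11.4 Hz & -- & $<0.09$ Hz\\
Nonrandom potential$/h$ & 0 & 0 & $<1$ Hz\\
Bias field & 3.23 G & 3.23 G & $\simeq1219$ G\\
Mean laser power & 0.43 mW & -- & $\simeq20$ mW\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:comp} gives the values. The lifetime of $\ket2$ is about 50 times that of Ref.~\cite{lecoutre} and 17 times that of Ref.~\cite{yu}. The lifetime of $\ket1$ is about 1700 times that of Ref.~\cite{lecoutre}. The product $\Gamma_1\Gamma_2=9\times10^{-5}\,\mathrm{s}^{-2}$ is lower than the limit~\eqref{eq:bench1} by a factor $6\times10^4$. Conversely, by Eq.~\eqref{eq:bench2}, near-resonant speckles that reached the residual disorder~\eqref{eq:residual} would have $\Gamma_2^{-1}<40$~ms.

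\section{Check of the scheme with realistic pulses}
\label{sec:check}

\subsection{Finite swaps in the levitation gradient}
\label{sec:pulses}

The main danger is that a transfer involves some $10^4$ swaps, none of which is resonant across the whole cloud. The local detuning is $\delta=2fz/\hbar$, or $2\pi\times4.3$~kHz per micrometer.

For each swap we use the Knill composite pulse~\cite{ryan,souza,genov}. It consists of five nominal $\pi$ pulses with phases $(\pi/6,0,\pi/2,0,\pi/6)$. Let $\Omw$ be the nominal Rabi frequency. Appendix~\ref{app:knill} proves that
\begin{equation}
\eta<10^{-4}\quad\text{if}\quad|\delta|\le0.2\,\Omw,
\label{eq:eta}
\end{equation}
for any amplitude error up to 1\%. We take $\Omw/2\pi=1$~MHz, so that a swap lasts $2.5\us$ and Eq.~\eqref{eq:eta} covers $|z|\le45\um$. For the condensate of Refs.~\cite{yu,banon}, whose vertical radius is $26\um$, the same calculation gives $\eta<3\times10^{-6}$.

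The phase difference of $\pi/2$ between successive swaps~\cite{maudsley} separates the two quasienergies by about $\hbar\ws/2$ at every height. This gap keeps the errors from accumulating. Transforming to the local Floquet basis and averaging over one period gives (Appendices~\ref{app:floq} and \ref{app:motion})
\begin{equation}
H_{1,2}=\frac{\mathbf p^2}{2m}+U+\Phi(z)\pm\varepsilon(z)+V_{1,2}(\rr),
\label{eq:Heff}
\end{equation}
where $V_1=(1-n)V_a+nV_b$ and $V_2=(1-n)V_b+nV_a$. The three new functions of $z$ obey
\begin{equation}
0\le n\le\eta,\quad
|\varepsilon|\le\frac\hbar\tau\arcsin\eta,\quad
0\le\Phi\le\frac{1.4f^2}{2m\ws^2}.
\label{eq:bounds}
\end{equation}
None of these bounds depends on the number of pulses. The first was used in Eq.~\eqref{eq:residual}. The others give $|\varepsilon|/h<0.4$~Hz and $\Phi/h<0.6$~Hz. These two potentials do not depend on the speckle, and $\Phi$ is the same for both states.

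\subsection{Energy-resolved transfer}

The transfer is driven by weak microwave pulses at the times $(k+\tfrac12)\tau$, with areas $\beta_k$ and phases $k(\pi+\delta_\mathrm{rf}\tau)$. The step of $\pi$ bridges the quasienergy gap. Let the atoms start in a stationary state $\psi_1$ of $H_1$, with energy $E_1$. To first order in the areas, we add the amplitudes created by the successive pulses. The probability of reaching an eigenstate $\ket E$ of $H_2$ is
\begin{equation}
\frac14\,\big|\bra E c\,\ket{\psi_1}\big|^2\,
\Big|\sum_k\beta_k\,e^{ik(E-E_1-\hbar\delta_\mathrm{rf})\tau/\hbar}\Big|^2 .
\label{eq:filter}
\end{equation}
The smooth function $c(z)$ is the matrix element of one weak pulse between the local Floquet states, with $|c|=1$ for ideal pulses.

This is the Fourier filter of Refs.~\cite{volchkov,lecoutre,yu}, with any chosen envelope $\beta_k$. Its replicas lie 25~kHz away, far outside the spectral function. The difference is that photon scattering no longer restricts $t_\mathrm{rf}$ in practice. For example, stretching the 40~ms window of Ref.~\cite{yu} to 400~ms reduces its rms Fourier width from 13~Hz to 1.3~Hz, while 0.3\% of the atoms in $\ket1$ scatter a photon. The transferred atoms must stay within the range of Eq.~\eqref{eq:eta} during this time.

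\subsection{Return to a static potential}

The swaps are needed only during the transfer. Afterwards the atoms in $\ket1$ are removed as in Ref.~\cite{yu}, and those in $\ket2$ are left in $\ket b$, which is levitated by the gradient $G/2$.

The change can be made without a kick. At the last swap, state $\ket2$ enters $\ket b$ with $\xi=0$ and $\dot\xi=-g\tau/4$. Starting at that instant, we lower the gradient linearly to $G/2$ in a time $\tau/2$, so that $\ddot\xi=g(1-2t/\tau)$. At the end of the ramp, $\dot\xi=0$ and $\xi=-g\tau^2/24$. This position differs from the one at the flashes by $g\tau^2/96=0.16$~nm. Multiplied by the rms force $\sqrt2\,\VR/\sigma_\perp$, the offset amounts to $h\times0.2$~Hz. The time-reversed ramp starts the sequence from a condensate in $\ket b$.

The flashes are then widened gradually into continuous light of the same mean intensity. This removes the ponderomotive term and changes the energies by an amount of order $h\times1$~Hz, which scales as $\tau^2$. Transport takes place in an ordinary static speckle, and the pulses impose no limit on its range.

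The large bias field has a further benefit. For the field $\mathbf B=(B_0+Gz/2)\mathbf e_x+(Gx/2)\mathbf e_z$, the only quadratic term in $|\mathbf B|$ is $G^2x^2/8B_0$. It gives an antitrapping frequency $\sqrt{mg^2/\muB B_0}=2\pi\times0.6$~Hz along $x$. At 3.23~G, levitation confines the atoms at 7~Hz in both horizontal directions~\cite{yu}.

\subsection{Technical requirements}

The gains come with demands on the magnetic and microwave hardware.

\emph{Coils.} The scheme needs a bias field of 1.2~kG whose own curvature is trimmed, and an auxiliary coil that switches 15~G/cm in $20\us$. A timing error of $0.1\us$ on this ramp changes the energy of an atom moving at 1.5~mm/s by $h\times0.3$~Hz.

\emph{Microwaves.} A Rabi frequency of 1~MHz requires an amplitude of 1~G, here uniform to 1\% over the cloud. Megahertz Rabi frequencies have been reached with quantum gases near a waveguide~\cite{ballu}. The required amplitude is proportional to the vertical size of the cloud. The two half-periods must also be identical apart from the microwave phase. A position-dependent mismatch of $10^{-4}$ between their propagators adds up to $h\times0.4$~Hz to $\varepsilon$. Their durations should thus agree to about 0.1~ns, and the pulse amplitudes to about $10^{-4}$.

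\emph{Field noise.} The relative phase of the two states is $(\muB/\hbar)\int y\,\delta B\,dt$, where $y(t)=\pm1$ changes sign at each swap. Only noise near odd multiples of 25~kHz accumulates. If its one-sided spectral density there is $S_B$, coherence decays at the rate $(\muB/\hbar)^2S_B/4$. This is $0.2\ \mathrm{s}^{-1}$ for $\sqrt{S_B}=10\ \mathrm{pT}/\sqrt{\mathrm{Hz}}$.

\emph{Collisions.} Each of the pairs $aa$, $ab$ and $bb$ is the lowest channel with its total $m_F$, so spin-exchange loss is forbidden. We have not evaluated dipolar relaxation or the scattering lengths at this field. As in the existing experiments, mean-field shifts and thermal atoms will add to the energy width, and background gas will add to the loss rate.

\section{Summary and outlook}

We have shown that equal magnetic moments do not prevent two states from being distinguished by a far-detuned vector light shift, provided the states are periodically driven. A single flashed speckle then gives a state-dependent disorder that is compatible with magnetic levitation and free of chromatic decorrelation. Its residual disorder, Eq.~\eqref{eq:residual}, and its two scattering rates, Eq.~\eqref{eq:rates}, improve together on the bichromatic method. They lie well beyond the limits of Sec.~\ref{sec:static} for any number of near-resonant colors. The drive itself perturbs the energies at the level of 1~Hz.

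These predictions remain to be tested. If the technical requirements are met, photon scattering would allow observation for tens of seconds with hertz-wide energy filters, which is favorable for measuring the critical behavior of the Anderson transition. The construction does not rely on the light being random, so it also applies to lattices and to programmed optical potentials.

\appendix

\section{Calculation of the light shifts and scattering rates}
\label{app:light}

\subsection{Ground levels}

Let $\zeta=(g_S-g_I)\muB B/\hbar\Dhf$. At fixed $m_F$ with $|m_F|\le1$, we use the basis $m_S=\pm1/2$, $m_I=m_F\mp1/2$. Apart from a multiple of the identity, the ground-state Hamiltonian is~\cite{breit}
\begin{equation}
\frac{\hbar\Dhf}{2}
\begin{pmatrix}\zeta+m_F/2&\sqrt{1-m_F^2/4}\\ \sqrt{1-m_F^2/4}&-\zeta-m_F/2\end{pmatrix}.
\end{equation}
Level $\ket a$ is the lower eigenvector for $m_F=-1$, so
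\begin{equation}
s_a=-\frac{\zeta-1/2}{2\sqrt{1-\zeta+\zeta^2}}\simeq-\frac{B-B^*}{2\sqrt3\,B^*}.
\label{eq:sa}
\end{equation}
The zero, $\zeta=1/2$, is at $B^*=1219$~G. Dividing the change of $s_a$ over a height $z$ by $s_b$ gives the gradient term of Eq.~\eqref{eq:residual}.

At $B^*$ the electron spin of $\ket a$ is maximally entangled with the nucleus, so its reduced density matrix is proportional to the identity. The $a$--$b$ frequency is $(1+\sqrt3)\Dhf/4=2\pi\times4.67$~GHz. The transverse spin matrix element is $1/(2\sqrt2)$, which gives a Rabi frequency of 0.99~MHz per gauss. All other transitions from $\ket a$ or $\ket b$ are more than 1.2~GHz away from the drive. We neglect them, assuming pulse edges that are smooth on the nanosecond scale.

\subsection{Leading order}
\label{app:lead}

The dipole operator does not act on the spins. Polarization $q$ therefore couples $\ket\ell$ to $\ket{q;\ell}=\ket{L{=}1,m_L{=}q}\otimes\ket\ell$. Let $R=(\omega+E_\ell/\hbar-H_{5P}/\hbar)^{-1}$, where $\omega$ is the laser frequency. Second-order perturbation theory gives the shift, and the scattering rate is $\GRb$ times the excited population:
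\begin{align}
V_\ell&=\frac\hbar4\sum_q|\Omega_q|^2\bra{q;\ell}R\ket{q;\ell},\nonumber\\
\Gamma_\ell&=\frac{\GRb}{4}\sum_q|\Omega_q|^2\bra{q;\ell}R^2\ket{q;\ell}.
\end{align}
Cross terms between polarizations vanish because $R$ conserves the total angular momentum along the field.

The operator $\mathbf L\cdot\mathbf S$ equals $-1$ on $P_{1/2}$ and $1/2$ on $P_{3/2}$. Hence $2(\mathbf L\cdot\mathbf S)^2+\mathbf L\cdot\mathbf S=1$. We first keep only the fine structure, and tune the laser $\Dfs/3$ above the $D_1$ line. Then $R_0^{-1}=-(\Dfs/3)(1+2\mathbf L\cdot\mathbf S)$, so that
\begin{equation}
R_0=-\frac{3\,\mathbf L\cdot\mathbf S}{\Dfs},\qquad
R_0^2=\frac{9\,(1-\mathbf L\cdot\mathbf S)}{2\Dfs^2}.
\end{equation}
Since $\bra{q;\ell}\mathbf L\cdot\mathbf S\ket{q;\ell}=qs_\ell$, we obtain Eq.~\eqref{eq:shift} and
\begin{equation}
\Gamma_\ell=\frac{9\GRb}{8\Dfs^2}\sum_q(1-qs_\ell)|\Omega_q|^2 .
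\end{equation}
With $s_a=0$, $s_b=-1/2$ and $\VR=(3\hbar\mathcal C/8\Dfs)\sum_q\overline{|\Omega_q|^2}$, this is Eq.~\eqref{eq:rates}.

The power in Table~\ref{tab:comp} follows by scaling from Ref.~\cite{lecoutre}. There, 0.43~mW gives a shift of $h\times366$~Hz at a detuning $\delta_\mathrm{p}=2\pi\times95$~GHz. The mean value of $R$ is $2/(3\delta_\mathrm{p})$ in that case and $3\mathcal C/(2\Dfs)$ in ours.

\subsection{Polarization of the speckle}
\label{app:pol}

We assume optics that preserve helicity. A plane wave at an angle $\theta$ to the axis then has $\sigma^+$, $\pi$ and $\sigma^-$ weights $\cos^4(\theta/2)$, $\tfrac12\sin^2\theta$ and $\sin^4(\theta/2)$. The waves have random phases, so their mean intensities add. Thus $\mathcal C$ is a weighted mean of $\cos\theta$. With $\sin\theta_\mathrm{m}=\mathrm{NA}$, we have $\mathcal C\ge\cos\theta_\mathrm{m}$ and
\begin{equation}
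\frac{\overline{|\Omega_-|^2}}{\overline{|\Omega_+|^2}-\overline{|\Omega_-|^2}}
\le\frac{\sin^4(\theta_\mathrm{m}/2)}{\cos\theta_\mathrm{m}}<8.2\times10^{-3}
\label{eq:minus}
\end{equation}
for any illumination profile. Each $|\Omega_q|^2$ is exponentially distributed, with a standard deviation equal to its mean. The standard deviation of $V_b$ is therefore at most $(1+2\times0.0082)\VR<1.02\,\VR$.

\subsection{Zeeman and hyperfine corrections}
\label{app:tensor}

Let $\hbar W$ be the sum of the Zeeman and hyperfine Hamiltonians of $5P$, and let $\nu$ be a small offset of the laser frequency. To first order, $R=R_0+R_0(W-\nu)R_0$. The expansion parameter $3\|W\|/\Dfs$ is about $2\times10^{-3}$. For $s_a=0$, the vector $R_0\ket{q;a}$ has squared norm $9/(2\Dfs^2)$ for every $q$. To first order in $s_a$, $W$ and $\nu$,
\begin{equation}
\alpha_q\equiv\bra{q;a}R\ket{q;a}=-\frac{3qs_a}{\Dfs}+\frac{9\,(Z_q+h_q-\nu)}{2\Dfs^2}.
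\label{eq:alpha}
\end{equation}
Here $Z_q$ and $h_q$ are the expectation values of the Zeeman and hyperfine parts of $W$ in the normalized vector.

The Zeeman part acts only on the electron; the nuclear Zeeman energy is the same in $5S$ and $5P$ and drops out. Now rotate the electron by $\pi$ about a transverse axis. This leaves $R_0$ and the reduced spin state of $\ket a$ unchanged, while it reverses $q$ and the Zeeman term. Hence $Z_q=qZ_+$, with $|Z_+|\le2\pi\times3.5$~GHz. The three numbers $h_q$ lie within the hyperfine spectrum of $5P$, whose width is $D<2\pi\times1$~GHz~\cite{steck}.

The conditions $\alpha_0=\alpha_+=0$ are solved by
\begin{equation}
\nu=h_0,\qquad s_a=\frac{3\,(Z_++h_+-h_0)}{2\Dfs}.
\end{equation}
By Eq.~\eqref{eq:sa}, this moves the field by at most 4~G. The remaining coefficient is
\begin{equation}
\alpha_-=\frac{9\,(h_++h_--2h_0)}{2\Dfs^2},\qquad|\alpha_-|\le\frac{9D}{\Dfs^2}.
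\end{equation}
Its ratio to the coefficient $3/(2\Dfs)$ of level $\ket b$ is at most $6D/\Dfs<8.5\times10^{-4}$. Multiplying by Eq.~\eqref{eq:minus} gives the bound $7\times10^{-6}$. A 1\% admixture of the wrong helicity would add about $10^{-5}$. The tolerances quoted in Sec.~\ref{sec:residual} follow from Eqs.~\eqref{eq:sa} and \eqref{eq:alpha}.

Counter-rotating terms, other transitions, and the small difference between the $D_1$ and $D_2$ radial matrix elements preserve rotational invariance and do not involve the nucleus. They add a scalar term, which is absorbed in $\nu$, and a vector term proportional to $s_\ell$. They leave the cancellation intact and alter the rates at the percent level. Finally, Raman couplings to other ground levels have peak strengths of a few kilohertz and are detuned by at least 0.86~GHz. Their time-averaged shifts are of order $h\times10^{-3}$~Hz.

\section{Calculation of the driven dynamics}
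\label{app:dyn}

\subsection{Ideal swaps}
\label{app:ideal}

Let $y(t)=1$ for $|t|<\tau/4$ (mod $\tau$), and $y(t)=-1$ otherwise. Apart from fixed phases imprinted by the swaps, states $\ket1$ and $\ket2$ evolve with the linear potentials $+yfz$ and $-yfz$. Let $\xi$ be the periodic, zero-mean solution of $m\ddot\xi=fy$. For $|t|<\tau/4$ it is $\xi=(f/2m)(t^2-\tau^2/16)$. We write
\begin{equation}
\psi_{1,2}=e^{\mp im\dot\xi z/\hbar-i\int m\dot\xi^2dt/2\hbar}\,\varphi_{1,2}(\rr\pm\xi\mathbf e_z,t).
\end{equation}
Substitution in the Schr\"odinger equation cancels the linear potentials and yields Eq.~\eqref{eq:ideal} exactly.

Let $w_k$ be the Fourier coefficients of $w(t)$. Since $w\ge0$ has unit mean, $|w_k|\le1$. The high-frequency expansion~\cite{rahav} adds to the mean potential the term
\begin{equation}
\sum_{k\ne0}\frac{|w_k|^2\,|\nabla V_b|^2}{2mk^2\ws^2}\le\frac{\tau^2|\nabla V_b|^2}{24m}.
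\end{equation}
With $\overline{|\nabla V_b|^2}\simeq\VR^2(4/\sigma_\perp^2+2/\sigma_\parallel^2)$, the right side has mean $h\times0.87$~Hz.

The speckle contains no wave vector larger than $4\pi\mathrm{NA}/\lambda$, whose recoil energy is $h\times4.5$~kHz. An atom with kinetic energy below $h\times20$~kHz therefore cannot absorb $\hbar\ws$ in one scattering event. The flashes cause no heating at lowest order in the disorder.

\subsection{Error of a composite swap}
\label{app:knill}

At fixed $z$, and up to a common offset of the phases $\phi_j$, pulse $j$ of a swap has the propagator
\begin{equation}
\begin{pmatrix}u_0&-v_0e^{-i\phi_j}\\ v_0e^{i\phi_j}&u_0^*\end{pmatrix},\qquad v_0=\sqrt{1-|u_0|^2}.
\end{equation}
The amplitude $u$ for remaining in $\ket a$ is a sum over paths with zero, two or four flips. The path with no flip gives $u_0^5$.

A path with four flips has one idle pulse. Idle pulses 1, 3 and 5 give $v_0^4u_0(e^{-2i\pi/3}+1+e^{2i\pi/3})=0$. Idle pulses 2 and 4 give $v_0^4u_0^*(-i+i)=0$. This is the known universal cancellation of the sequence~\cite{genov}.

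A path with flips at $j<k$ gives $-v_0^2e^{i(\phi_j-\phi_k)}u_0^{4-d}u_0^{*\,d-1}$, where $d=k-j$. For $d=1,2,3,4$ the phase factors sum to $\sqrt3$, $2$, $\sqrt3$ and $1$. Hence, exactly,
\begin{align}
u&=u_0^5-v_0^2\,Q,\nonumber\\
Q&=\sqrt3\,u_0^3+2u_0^2u_0^*+\sqrt3\,u_0u_0^{*2}+u_0^{*3}.
\end{align}
Writing $u_0=X+iY$, we have
\begin{align}
\mathrm{Re}\,Q&=(2\sqrt3+3)X^3-(2\sqrt3+1)XY^2,\nonumber\\
\mathrm{Im}\,Q&=(2\sqrt3-1)X^2Y-(2\sqrt3-3)Y^3.
\label{eq:Q}
\end{align}

A rectangular pulse of duration $\pi/\Omw$ and actual Rabi frequency $\Omega'$ has
\begin{equation}
X=\cos\frac{\pi\rho}{2},\qquad Y=-\frac{\delta}{\rho\,\Omw}\sin\frac{\pi\rho}{2},
\end{equation}
where $\rho=\sqrt{\Omega'^2+\delta^2}/\Omw$. Under the conditions of Eq.~\eqref{eq:eta}, $0.99\le\rho\le1.03$, $|X|\le0.048$ and $|Y|\le0.2$. In each line of Eq.~\eqref{eq:Q} the two terms have opposite signs, so the modulus is bounded by the larger term. This gives $|\mathrm{Re}\,Q|<8.6\times10^{-3}$ and $|\mathrm{Im}\,Q|<3.8\times10^{-3}$. Since $|u_0|^5<3.7\times10^{-4}$, we find $|u|<9.8\times10^{-3}$ and $\eta=|u|^2<10^{-4}$.

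\subsection{Local Floquet states}
\label{app:floq}

At fixed $z$, consider $H_\mathrm{s}=fz\sigma_z+H_\mathrm{mw}(t)$ without the weak pulses. Its propagators over the two half-periods are
\begin{equation}
M=\begin{pmatrix}u&-v^*\\ v&u^*\end{pmatrix},\qquad
M'=\begin{pmatrix}u&iv^*\\ iv&u^*\end{pmatrix}.
\end{equation}
The free evolution changes only the phases of $u$ and $v$, so that $|u|^2=\eta$ and $|v|^2=1-\eta$. The upper-left element of $M'M$ is $u^2+i(1-\eta)$. Write $M'M=\cos\vartheta+i\sin\vartheta\;\mathbf e\cdot\boldsymbol\sigma$, with $0<\vartheta<\pi$ and $\mathbf e$ a unit vector. Then
\begin{equation}
\cos\vartheta=\mathrm{Re}\,u^2,\qquad e_z\sin\vartheta=1-\eta+\mathrm{Im}\,u^2 .
\end{equation}
The second relation implies $e_z\ge1-2\eta$. At $t=0$, state $\ket1$ is the spinor along $\mathbf e$. Its population in $\ket b$ is $n=(1-e_z)/2\le\eta$, and this population is constant between the swaps. The same argument applied to $MM'$ bounds the minority population in the dark interval by $\eta$.

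The quasienergies are
\begin{equation}
\mp\frac{\hbar\vartheta}{\tau}=\mp\frac{\hbar\ws}{4}\pm\varepsilon,\qquad
\varepsilon=\frac\hbar\tau\arcsin(\mathrm{Re}\,u^2).
\end{equation}
This proves the first two bounds in Eq.~\eqref{eq:bounds}.

\subsection{Motion during the sequence}
\label{app:motion}

Let $P(z,t)\in SU(2)$ be the $\tau$-periodic matrix whose columns are the two Floquet modes. It obeys $i\hbar\partial_tP=H_\mathrm{s}P-P\mathcal E$, where $\mathcal E$ is the diagonal matrix of quasienergies. Writing $\psi=P\varphi$ replaces $H_\mathrm{s}$ by $\mathcal E$, and $p_z$ by $p_z-A$ with $A=i\hbar P^\dagger\partial_zP$. This is the usual construction of geometric potentials~\cite{dalibard}, and it is exact.

The matrix $A$ is Hermitian and traceless. Hence $A^2$ equals $A_{11}^2+|A_{12}|^2$ times the identity. We choose the $z$-dependent phases of the modes so that $\langle A_{11}\rangle=0$, where brackets denote the time average.

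We next remove the constants $\mp\hbar\ws/4$ by a rotating frame. All terms that couple $\ket1$ to $\ket2$ then oscillate at odd multiples of $\ws/2$ and have zero mean. The time average of the Hamiltonian is Eq.~\eqref{eq:Heff}, with the same potential
\begin{equation}
\Phi=\frac{\langle A_{11}^2+|A_{12}|^2\rangle}{2m}
\end{equation}
for both states.

To bound $\Phi$, set $\Sigma=P^\dagger\sigma_zP$. Differentiating $A$ and using the equation for $P$ gives
\begin{equation}
\partial_tA=f\,\Sigma-\partial_z\mathcal E-\frac i\hbar[\mathcal E,A].
\end{equation}
The Fourier coefficients therefore satisfy
\begin{equation}
|A_{11}^{(k)}|=\frac{f|\Sigma_{11}^{(k)}|}{|k|\,\ws}\quad(k\neq0),\qquad
|A_{12}^{(k)}|=\frac{f|\Sigma_{12}^{(k)}|}{|k\ws-2\vartheta/\tau|}.
\end{equation}
For $\eta<10^{-4}$ the last denominator exceeds $0.499\,\ws$. Parseval's identity and the relation $\Sigma_{11}^2+|\Sigma_{12}|^2=1$ yield
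\begin{equation}
\Phi\le\frac{f^2}{2m\ws^2}\Big(1+3.02\,\langle|\Sigma_{12}|^2\rangle\Big).
\end{equation}
Between the swaps, $|\Sigma_{12}|^2\le4\eta$ by Appendix~\ref{app:floq}. The swaps occupy one eighth of the period. Hence $\langle|\Sigma_{12}|^2\rangle\le1/8+4\eta$, which proves the last bound in Eq.~\eqref{eq:bounds}.

It remains to estimate the error of the time averaging. The oscillating diagonal terms describe the micromotion and the flashes, treated in Appendix~\ref{app:ideal}. The off-diagonal terms are $p_zA_{12}/m$, symmetrized, and a light coupling of order $\sqrt\eta\,V_b$. For kinetic energies up to $h\times1$~kHz, the bounds above limit them to about $h\times30$~Hz and $h\times4$~Hz. They are detuned by at least 12.5~kHz. Their second-order effect is thus of order $h\times0.1$~Hz or less, and of order $h\times10^{-3}$~Hz for the condensate at rest in $\ket1$.

\end{document}
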